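# A short proof of existence, uniqueness and stability of thin vortex rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Qin, Yu, Zhan and Zou proved that thin steady vortex rings with constant potential vorticity exist, are unique, and are orbitally stable. We give a short proof of all three statements. In suitable coordinates the shape of the core depends on a single parameter and is found by a contraction in the space of continuous functions on the circle. The radius of the ring is then the fixed point of a scalar contraction. The estimate behind the first contraction also gives stability, with a Hölder rate.

## 1. Introduction

### The result

Let $\Pi=\{x=(r,z):r>0\}$ and $d\nu=r\,dr\,dz$. In an axisymmetric Euler flow without swirl, the potential vorticity $\zeta=\omega^\theta/r$ is transported by the velocity $r^{-1}(-\psi_z,\psi_r)$, where
$$
\psi=\mathcal G\zeta=\int_\Pi G(\cdot,x')\zeta(x')\,d\nu(x'),\qquad G(x,x')=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{|x-x'|^2}{rr'}\Big),
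$$
$$
F(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{(2-2\cos\theta+s)^{1/2}}=\int_0^\pi\frac{\sin^2\theta\,d\theta}{(2-2\cos\theta+s)^{3/2}}. \tag{1}
$$
The stream function $\psi$ satisfies
$$
-\tfrac1r\partial_r\big(\tfrac1r\partial_r\psi\big)-\tfrac1{r^2}\partial_z^2\psi=\zeta. \tag{2}
$$
The flow travels steadily along the axis with speed $U$ if $\zeta\nabla(\psi-\frac U2r^2)$ is curl-free in the sense of distributions.

Fix $\kappa,W>0$, and put $r_*=\kappa/(4\pi W)$ and $U_\varepsilon=W\ln(1/\varepsilon)$. A **ring of speed $U$** is a function $\zeta=\varepsilon^{-2}1_A$ such that $A$ is bounded and open, $\bar A\subset\Pi$, $\int\zeta\,d\nu=\kappa$, and, for some constant $\mu$,
$$
\Psi:=\mathcal G\zeta-\tfrac U2r^2-\mu=0\quad\text{on }\partial A. \tag{3}
$$

Since $\Psi$ is $C^1$, condition (3) makes $\Psi1_A$ Lipschitz, with gradient $1_A\nabla\Psi$ almost everywhere. So rings are steady, and we may integrate by parts over $A$ without any regularity of $\partial A$.

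Conversely, every steady patch whose core is a solid torus, so that $A$ is a Jordan domain, satisfies (3). Indeed, steadiness gives $1_A\nabla(\psi-\frac U2r^2)=\nabla H$ for a Lipschitz function $H$. Then $H$ is constant outside the curve $\partial A$, and $H-\psi+\frac U2r^2$ is constant inside it. Continuity gives (3).

We use the norms
$$
\|g\|_Y=\int(1+r^2)|g|\,d\nu,\qquad \|g\|_X=\|g\|_Y+\|g\|_{L^2(\nu)}.
$$

**Theorem.** *For all small $\varepsilon>0$ there is a ring $\zeta_\varepsilon=\varepsilon^{-2}1_{A_\varepsilon}$ of speed $U_\varepsilon$ with the following properties.*

**(a) Shape.** *$A_\varepsilon$ is a Jordan domain, and $\zeta_\varepsilon$ is even in $z$ and nonincreasing in $|z|$. As $\varepsilon\to0$, $A_\varepsilon$ shrinks to the point $(r_*,0)$, and $\varepsilon^{-1}\operatorname{diam}A_\varepsilon\to4\sqrt W$.*

**(b) Uniqueness.** *For every $L>0$ there is $\varepsilon_L>0$ such that, for $\varepsilon\le\varepsilon_L$, every ring $\varepsilon^{-2}1_A$ of speed $U_\varepsilon$ with $\operatorname{diam}A\le L\varepsilon$ is a $z$-translate of $\zeta_\varepsilon$.*

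**(c) Stability.** *There are $\eta,C>0$, depending on $\varepsilon$, with the following property. If $\zeta_0\ge0$, $\ \zeta_0,r\zeta_0\in L^\infty$ and $\|\zeta_0-\zeta_\varepsilon\|_X\le\eta$, then the solution $\zeta(t)$ with initial value $\zeta_0$ satisfies*
$$
\inf_{z_0\in\mathbb R}\|\zeta(t,\cdot-z_0e_z)-\zeta_\varepsilon\|_X\le C\|\zeta_0-\zeta_\varepsilon\|_X^{1/4}\qquad\text{for all }t\ge0.
$$

This contains the three main theorems of Cao, Qin, Yu, Zhan and Zou [CQYZZ, Theorems 1.1, 1.2 and 1.5]. It is slightly stronger: (b) assumes neither symmetry in $z$ nor a uniform distance from the axis, and (c) gives a rate.

### Previous proofs

Existence goes back to Fraenkel [F1, F2], and variational constructions are given in [FT, CWZ]. Uniqueness and stability are due to [CQYZZ]; see [CLQZZ] for power-type vorticity profiles.

In [CQYZZ], existence uses a Lyapunov–Schmidt reduction in weighted spaces. Uniqueness uses moving planes, a bootstrap that determines the core up to area $O(\varepsilon^4|\ln\varepsilon|)$, and a Pohozaev identity for the difference of two solutions. Stability uses uniqueness, the asymptotics of global energy maximizers, and concentration-compactness.

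The simplest uniqueness argument for thin rings that I know of is the recent one of Qin and Zhan [QZ], who attribute the method to earlier work of Qin. They identify the limiting core by Fraenkel's characterization of the disc, write two boundaries as polar graphs, and subtract the boundary equations. They then estimate separately the higher Fourier modes, the difference of the areas, and, through an integral identity, the difference of the centres. Their theorem is a different one, and I do not reprove it: it prescribes $\mu$ instead of $\kappa$ and assumes no diameter bound. It does not address stability.

### What is new

Like [QZ], I use polar graphs and the linearization at the disc. There are three simplifications.

1. **Shape and radius decouple.** After scaling out the radius, in the volume coordinates $(r^2/2,z)$, the speed enters only through an affine function. The same is true of the part of $G$ that is not Lipschitz in the aspect ratio $\delta$. What remains is a Lipschitz perturbation of the planar problem in the single parameter $\delta$. Banach's theorem then gives existence and uniqueness together, with no refined asymptotics and no integral identity for a difference of solutions.
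2. **The boundary needs only to be continuous.** The linearization is justified by dominated convergence (Lemma 2).
3. **Stability follows from the same lemma.** No global variational problem and no concentration-compactness are needed.

Perturbing from the disc is Fraenkel's idea [F1]. The use of the torsion function to recognize a circular patch is adapted from [GPSY]. The energy estimate in Section 5 is in the spirit of Wan–Pulvirenti [WP] and Tang [T].

### Standard facts

Besides textbook analysis, the proof uses three classical facts.

**(F1)** Near $s=0$ we have $F(s)=-\frac12p(s)\ln s+q(s)$, with $p,q$ analytic and $p(0)=1$. Indeed, $F=(\frac2k-k)\mathrm K(k)-\frac2k\mathrm E(k)$ with $k^2=4/(4+s)$, and the complete elliptic integrals have the expansions in [DLMF, §19.12].

**(F2)** *Saint-Venant's inequality* ([P]; see [BDV] for arbitrary open sets). If $O\subset\mathbb R^2$ is bounded and open and $0\ne v\in H^1_0(O)$, then
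$$
\Big(\int v\Big)^2\le\frac{|O|^2}{8\pi}\int|\nabla v|^2 .
$$
Equality forces $O$ to be a disc, up to a null set.

**(F3)** *Well-posedness* ([UY]; see [C, Lemma 3.4]). For $0\le\zeta_0\in X$ with $\zeta_0,r\zeta_0\in L^\infty$, there is a unique global weak solution. It is nonnegative and continuous in time with values in $X$. It conserves $\int\zeta\,\mathcal G\zeta\,d\nu$, $\int r^2\zeta\,d\nu$, and the distribution function of $\zeta$ with respect to $\nu$.

## 2. Coordinates and kernel

Write $B_M=\{y\in\mathbb R^2:|y|<M\}$ and $B=B_1$, and identify $\mathbb R^2$ with $\mathbb C$. Given $R,\delta>0$ and $z_0\in\mathbb R$, introduce coordinates $y$ by
$$
r^2=R^2(1+2\delta y_1),\qquad z=z_0+R\delta y_2,\qquad\text{so that}\quad d\nu=R^3\delta^2\,dy. \tag{4}
$$
Put $\ell=\ln(1/\delta)$, and define $K_\delta$ by
$$
\frac{G(x,x')}R=K_\delta(y,y')+\frac{\ell+q(0)}{2\pi}+\frac{\delta\ell}{4\pi}(y_1+y_1'). \tag{5}
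$$
This kernel does not depend on $R$ or $z_0$. Set $K_0(y,y')=-\frac1{2\pi}\ln|y-y'|$.

**Lemma 1.** *Fix $M$. For $y,y'\in\bar B_M$ and small $\delta,\delta'\ge0$,*
$$
|K_\delta-K_{\delta'}|\le C|\delta-\delta'|\big(1+\big|\ln|y-y'|\big|\big),\qquad |\nabla_y(K_\delta-K_{\delta'})|\le\frac{C|\delta-\delta'|}{|y-y'|}.
$$

*Proof.* Let $\hat r=\sqrt{1+2\delta y_1}$ and $\hat r'=\sqrt{1+2\delta y_1'}$. Then $|x-x'|^2/(rr')=\delta^2\sigma$, where
$$
\sigma=\frac{4(y_1-y_1')^2}{\hat r\hat r'(\hat r+\hat r')^2}+\frac{(y_2-y_2')^2}{\hat r\hat r'}.
$$
This is a quadratic form in $y-y'$ whose two coefficients are smooth in $(\delta,y,y')$ and equal $1$ at $\delta=0$. Hence $\partial_\delta\ln\sigma$ is bounded, while $\nabla_y\ln\sigma$ and $\partial_\delta\nabla_y\ln\sigma$ are $O(|y-y'|^{-1})$.

Put $\alpha=\sqrt{\hat r\hat r'}\,p(\delta^2\sigma)$. By (F1),
$$
2\pi K_\delta=-\tfrac12\alpha\ln\sigma+\Big[\sqrt{\hat r\hat r'}\,q(\delta^2\sigma)-q(0)\Big]+\ell\Big[\alpha-1-\tfrac\delta2(y_1+y_1')\Big].
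$$
The first bracket is smooth and vanishes at $\delta=0$. The second is $\delta^2$ times a smooth function, and $\delta^2\ell$ has bounded derivative. So $K_\delta\to K_0$ as $\delta\to0$, and differentiating in $\delta$ gives both bounds. ∎

We also write $K_\delta$ for the integral operator with this kernel. The potential of the unit disc is
$$
w=K_01_B=\begin{cases}\frac14(1-|y|^2),&|y|\le1,\\ -\frac12\ln|y|,&|y|\ge1.\end{cases}
$$
Since $\int_E|y-y'|^{-1}dy'\le C|E|^{1/2}$, Lemma 1 gives, for $M\ge2$ and $D\subset B_M$,
$$
\|(K_\delta-K_{\delta'})1_D\|_{C^1(\bar B_M)}\le C|\delta-\delta'|,\qquad \|K_\delta1_D-w\|_{C^1(\bar B_M)}\le C\big(\delta+|D\triangle B|^{1/2}\big). \tag{6}
$$

Now let $\zeta=\varepsilon^{-2}1_A$ have circulation $\kappa$, and let $D$ be the set $A$ in the coordinates (4). Then $|D|=\kappa\varepsilon^2/(R^3\delta^2)$. By (5), the function $\Psi$ of (3) becomes
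$$
u:=\frac{|D|}{\kappa R}\Psi=K_\delta1_D-a-by_1,\qquad b=\delta|D|\Big(\frac{UR}\kappa-\frac\ell{4\pi}\Big), \tag{7}
$$
where choosing the constant $a$ is equivalent to choosing $\mu$. Thus **$\zeta$ is a ring of speed $U$ if and only if $u=0$ on $\partial D$ for some $a$.** Equation (2) becomes
$$
-\partial_1^2u-(1+2\delta y_1)^{-1}\partial_2^2u=1_D. \tag{8}
$$

The next lemma says that a thin layer of vorticity acts like a density on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $S$ be convolution on $\mathbb T$ with $K_0(e^{i\theta},1)=\frac1{2\pi}\sum_{n\ge1}\frac{\cos n\theta}n$. Then
$$
S1=0,\qquad Se^{in\theta}=\frac{e^{in\theta}}{2|n|}\quad(n\ne0). \tag{9}
$$
Let $N_\tau=\{y:||y|-1|\le\tau\}$ and $Pf(\theta)=\int_0^\infty f(\rho e^{i\theta})\rho\,d\rho$.

**Lemma 2.** *For small $\tau$ there are functions $k_\tau\ge0$ on $\mathbb T$, with $\|k_\tau\|_{L^1}\to0$ as $\tau\to0$, such that*
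$$
|K_\delta f(\rho e^{i\theta})-SPf(\theta)|\le(k_\tau*P|f|)(\theta)
$$
*whenever $0\le\delta\le\tau$, $|\rho-1|\le\tau$, and $f$ is bounded and supported in $N_\tau$.*

*Proof.* Let $k_\tau(\theta)$ be the supremum of
$$
|K_\delta(\rho e^{i(\theta+\theta')},\rho'e^{i\theta'})-K_0(e^{i\theta},1)|
$$
over all $\theta'$ and all $\delta,|\rho-1|,|\rho'-1|\le\tau$. The inequality is then immediate. We have $|\rho e^{i\theta}-\rho'|\ge\frac12|e^{i\theta}-1|$. So Lemma 1 shows that $k_\tau(\theta)\le C(1+|\ln|e^{i\theta}-1||)$, and that $k_\tau(\theta)\to0$ for $\theta\ne0$. Apply dominated convergence. ∎

## 3. Construction

### The shape

For small $h\in C(\mathbb T)$, let $D_h=\{\rho e^{i\theta}:0\le\rho<1+h(\theta)\}$. We seek a pair $\xi=(h,\gamma)$, with $\gamma$ an affine function on $\mathbb R^2$, such that
$$
K_\delta1_{D_h}=\gamma\ \text{ on }\partial D_h,\qquad |D_h|=\pi,\qquad\int_{D_h}y\,dy=0. \tag{10}
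$$
Put $\|\xi\|=\|h\|_\infty+\|\gamma\|_{L^\infty(B)}$.

**Proposition 3.** *There is $\tau_0>0$ such that, for all small $\delta\ge0$, problem (10) has exactly one solution $\xi_\delta=(h_\delta,\gamma_\delta)$ with $\|\xi_\delta\|\le\tau_0$. The map $\delta\mapsto\xi_\delta$ is Lipschitz, and $\xi_0=0$. Moreover, $h_\delta$ is even and $\gamma_\delta=a_\delta+b_\delta y_1$.*

*Proof.* Write (10) as $\Phi_\delta(\xi)=0$ in $C(\mathbb T)\times\mathbb R\times\mathbb C$, where
$$
\Phi_\delta(\xi)=\Big((K_\delta1_{D_h}-\gamma)\big((1+h)e^{i\theta}\big),\ \ \tfrac12\!\int(1+h)^2d\theta-\pi,\ \ \tfrac13\!\int(1+h)^3e^{i\theta}d\theta\Big).
$$
Note that $\Phi_0(0)=0$. Define
$$
\Lambda\xi=\Big(Sh-\tfrac12h-\gamma(e^{i\theta}),\ \ \int h\,d\theta,\ \ \int he^{i\theta}d\theta\Big).
$$
Since $S$ is compact on $C(\mathbb T)$ and $\gamma$ has three real coefficients, $\Lambda$ is Fredholm of index zero. If $\Lambda\xi=0$, then $h$ has no Fourier modes $0,\pm1$. Since $\gamma(e^{i\theta})$ has only these modes, $\gamma=0$, and then $h=0$ by (9). So $\Lambda$ is invertible.

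We claim that, uniformly for $\|\xi\|,\|\xi'\|,\delta\le\tau$,
$$
\|\Phi_\delta(\xi)-\Phi_\delta(\xi')-\Lambda(\xi-\xi')\|\le o(1)\|\xi-\xi'\|\qquad(\tau\to0). \tag{11}
$$
This is clear for the last two components. For the first, put
$$
u=K_\delta1_{D_h}-\gamma,\qquad f=1_{D_h}-1_{D_{h'}},\qquad y=(1+h)e^{i\theta},\qquad y'=(1+h')e^{i\theta}.
$$
The first component of $\Phi_\delta(\xi)-\Phi_\delta(\xi')$ is
$$
[u(y)-u(y')]+K_\delta f(y')-(\gamma-\gamma')(y').
$$
By (6), $\partial_\rho u=-\frac12+o(1)$ on $N_\tau$, so the bracket equals $(-\frac12+o(1))(h-h')$. Next, $Pf=(1+O(\tau))(h-h')$ and $P|f|=|Pf|$. So Lemma 2 gives
$$
K_\delta f(y')=S(h-h')(\theta)+o(1)\|h-h'\|_\infty .
$$
Replacing $y'$ by $e^{i\theta}$ in the last term costs $O(\tau)\|\xi-\xi'\|$. This proves (11).

Choose $\tau_0$ so that $T_\delta=\mathrm{id}-\Lambda^{-1}\Phi_\delta$ is $\frac12$-Lipschitz on the ball $\|\xi\|\le\tau_0$ for all $\delta\le\tau_0$. We have $T_0(0)=0$, and (6) gives $\|T_\delta\xi-T_{\delta'}\xi\|\le C|\delta-\delta'|$. Hence, for small $\delta$, $T_\delta$ maps the ball into itself and has a unique fixed point $\xi_\delta$. These fixed points satisfy $\|\xi_\delta-\xi_{\delta'}\|\le2C|\delta-\delta'|$.

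Finally, (10) is invariant under $y_2\mapsto-y_2$. By uniqueness, so is $\xi_\delta$. ∎

### The radius

For $R\in I=[r_*/2,2r_*]$, put
$$
\delta=\delta(R)=\varepsilon\sqrt{\kappa/(\pi R^3)}.
$$
With this choice, circulation $\kappa$ corresponds to $|D|=\pi$. By (7), the set $D_{h_\delta}$ gives a ring of speed $U_\varepsilon$ provided that
$$
b_\delta=\delta\Big(\frac{\pi U_\varepsilon R}\kappa-\frac\ell4\Big).
$$
This condition can be rewritten as
$$
R=r_*\Big(1+\frac{\varphi(R)}{\ln(1/\varepsilon)}\Big),\qquad\varphi(R)=\ln\frac\varepsilon\delta+4\,\frac\varepsilon\delta\cdot\frac{b_\delta}\varepsilon. \tag{12}
$$
Here $\varepsilon/\delta$ is a fixed smooth positive function of $R$. By Proposition 3, $b_{\delta(R)}/\varepsilon$ is bounded and Lipschitz on $I$, uniformly in $\varepsilon$. So the same is true of $\varphi$. For small $\varepsilon$, the right side of the equation for $R$ is therefore a contraction of $I$. Hence **(12) has exactly one solution $R_\varepsilon\in I$**, and $R_\varepsilon\to r_*$.

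Let $A_\varepsilon$ be the image of $D_{h_\delta}$ under (4), with $R=R_\varepsilon$, $\delta=\delta(R_\varepsilon)$ and $z_0=0$. Then $\zeta_\varepsilon=\varepsilon^{-2}1_{A_\varepsilon}$ is a ring of speed $U_\varepsilon$. Since $h_\delta\to0$ and $R\delta/\varepsilon\to2\sqrt W$, it has all the properties in (a), except possibly monotonicity in $|z|$. That is proved in Section 5.

## 4. Uniqueness

Take any sequence of rings of speed $U_\varepsilon$ with $\operatorname{diam}A\le L\varepsilon$ and $\varepsilon\to0$. To prove (b), it suffices to show that a subsequence consists of translates of $\zeta_\varepsilon$. We omit the index of the sequence.

Let $R^2$ and $z_0$ be the $\nu$-averages of $r^2$ and $z$ over $A$. Then $\int_Dy\,dy=0$ for every choice of $\delta$ in (4). On $A$ we have $|r-R|,|z-z_0|\le L\varepsilon$. Hence
$$
\kappa\varepsilon^2=\nu(A)\le(R+L\varepsilon)L^2\varepsilon^2,
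$$
so $R$ is bounded away from zero.

**Step 1: the radius.** Since $u=0$ on $\partial D$, we have $\int_D\partial_1u=0$. Since $\nabla_yK_0$ is antisymmetric in $(y,y')$, we also have $\int_D\partial_1K_01_D=0$. So, whenever $\delta\to0$ and $D$ stays in a fixed ball, (6) and (7) give
$$
b=\frac1{|D|}\int_D\partial_1(K_\delta-K_0)1_D=O(\delta). \tag{13}
$$
Apply this first with $\delta=\varepsilon/R$. Then $D\subset B_{3L}$ and $|D|=\kappa/R$, and (13) reads
$$
W\ln\frac1\varepsilon-\frac\kappa{4\pi R}\ln\frac R\varepsilon=O(1).
$$
Since $R^{-1}\ln R$ is bounded, it follows that $R\to r_*$.

From now on take $\delta=\delta(R)$. Then $|D|=\pi$, the set $\bar D$ lies in a fixed ball $B_M$ with $M\ge2$, and (13) holds again.

**Step 2: the core is close to a disc in measure.** By (6) and (13), $\nabla u=\nabla K_01_D+O(\delta)$ on $B_M$. Integrating by parts and symmetrizing in $y,y'$, we get
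$$
2\int_Du=-\int_Dy\cdot\nabla u=\frac1{2\pi}\iint_{D\times D}\frac{y\cdot(y-y')}{|y-y'|^2}\,dy\,dy'+O(\delta)=\frac\pi4+O(\delta).
$$
By (8) and the maximum principle, $u>0$ in $D$. Testing (8) with $u1_D$ gives
$$
\int_D|\nabla u|^2=(1+O(\delta))\int_Du\longrightarrow\frac\pi8 .
$$

The functions $u1_D$ are uniformly Lipschitz and supported in $B_M$. Along a subsequence they converge, uniformly and weakly in $H^1$, to a Lipschitz function $v\ge0$ with
$$
\int v=\frac\pi8,\qquad\int|\nabla v|^2\le\frac\pi8 .
$$
Each point of $O=\{v>0\}$ eventually lies in $D$. Hence $|O\setminus D|\to0$ and $|O|\le\pi$. So equality holds in (F2), $O$ is a disc of area $\pi$ up to a null set, and $|D\triangle O|\to0$. Since $D$ has barycentre $0$, this disc is $B$.

**Step 3: Proposition 3 applies.** By (6), $K_\delta1_D\to w$ in $C^1(\bar B_M)$. We know that $b\to0$ and that $\int_Du\to\pi/8=\int_Bw$. Hence $a\to0$ in (7), and $u\to w$ in $C^1(\bar B_M)$.

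So, for each small $\tau$, eventually $u>0$ on $\bar B_{1-\tau}$, $\ \partial_\rho u<0$ on $N_\tau$, and $u<0$ on $\bar B_M\setminus B_{1+\tau}$. It follows that
$$
\{u>0\}\cap B_M=D_h,\qquad h\in C(\mathbb T),\quad\|h\|_\infty\to0.
$$
The nonempty open set $D$ lies in $D_h$. It is relatively closed there, because $u=0$ on $\partial D$. Since $D_h$ is connected, $D=D_h$.

Thus $(h,a+by_1)$ solves (10) and tends to zero. By Proposition 3, it eventually equals $\xi_\delta$. In particular $b=b_\delta$, which is equation (12). Therefore $R=R_\varepsilon$ and $A=A_\varepsilon+z_0e_z$. This proves (b). ∎

## 5. An energy inequality

From now on, $A,D,h,R,\delta,\Psi,\mu,u$ refer to $\zeta_\varepsilon$, and $\lambda=\varepsilon^{-2}$. Positive constants $c,C$ may depend on $\varepsilon$. The functional
$$
\mathcal E(\zeta)=\frac12\int\zeta\,\mathcal G\zeta\,d\nu-\int\Big(\frac{U_\varepsilon}2r^2+\mu\Big)\zeta\,d\nu
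$$
is conserved by the flow, and
$$
Q(g):=\mathcal E(\zeta_\varepsilon+g)-\mathcal E(\zeta_\varepsilon)=\int g\Psi\,d\nu+\frac12\int g\,\mathcal Gg\,d\nu .
$$
Write $m(g)=\int(1,r^2,z)\,g\,d\nu\in\mathbb R^3$.

**Lemma 4.** *There is $\tau>0$ such that the following holds for all small $\varepsilon$. Let $N$ be the image of $N_\tau$ under (4). Then $N$ is a neighbourhood of $\partial A$, and every $g$ supported in $N$ with $0\le\zeta_\varepsilon+g\le\lambda$ satisfies*
$$
Q(g)\le-c\|g\|_Y^2+C|m(g)|^2 .
$$

*Proof.* Let $\varepsilon$ be so small that $\delta,\|\xi_\delta\|<\tau$. Below, $o(1)$ tends to zero with $\tau$, uniformly in such $\varepsilon$ and in $g$.

Put $f(y)=g(x)/\lambda$. The moments $\int f\,dy$ and $\int yf\,dy$ are linear functions of $m(g)$. So (5) and (7) give
$$
Q(g)\le\frac{\kappa^2R}{\pi^2}\Big(\int fu\,dy+\frac12\int fK_\delta f\,dy\Big)+C|m(g)|^2. \tag{14}
$$
Let $f_\pm\ge0$ be the positive and negative parts of $f$, and put $J=\|Pf_+\|_{L^2}^2+\|Pf_-\|_{L^2}^2$. Then
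$$
\|Pf\|_{L^2}^2\le J,\qquad\|P|f|\|_{L^2}^2\le2J,\qquad\|f\|_{L^1}^2\le4\pi J .
$$

*The linear term.* On $N_\tau$ we have $\partial_\rho u=-\frac12+o(1)$, and so $u=-(\frac12+o(1))(\rho-1-h(\theta))$. Also $|f|\le1$, with $f\le0$ in $D$ and $f\ge0$ outside $D$. Every function $0\le\phi\le1$ satisfies
$$
\int_0^\infty t\phi(t)\,dt\ge\frac12\Big(\int_0^\infty\phi(t)\,dt\Big)^2 .
$$
Applying this along each ray, on each side of $\partial D$, gives
$$
\int fu\,dy\le-\big(\tfrac14-o(1)\big)J .
$$

*The quadratic term.* Lemma 2, Young's convolution inequality and (9) give
$$
\int fK_\delta f\,dy\le\int Pf\cdot SPf\,d\theta+o(1)J\le\big(\tfrac14+o(1)\big)J+\Big|\int e^{i\theta}Pf\,d\theta\Big|^2 .
$$
The last integral differs from $\int yf\,dy$ by at most $\tau\|f\|_{L^1}$.

The bracket in (14) is therefore at most $(-\frac18+o(1))J+C|m(g)|^2$. Fix $\tau$ small, and use $\|g\|_Y^2\le CJ$. ∎

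**End of the proof of (a).** Let $A^*$ be the Steiner symmetrization of $A$ about $z=0$, and let $g=\lambda(1_{A^*}-1_A)$. Symmetrization commutes with (4) and preserves the inclusions $B_{1-\tau}\subset D\subset B_{1+\tau}$. So $g$ is supported in $N$. Also $m(g)=0$.

By (1), $G$ is a positive decreasing function of $|z-z'|$. The one-dimensional Riesz rearrangement inequality therefore gives $Q(g)\ge0$. By Lemma 4, $g=0$, so $\zeta_\varepsilon$ is nonincreasing in $|z|$. ∎

## 6. Stability

It remains to handle vorticity that lies outside $N$ or exceeds $\lambda$. We need two bounds. The first is
$$
|\mathcal Gg|\le C(1+r^2)\|g\|_X. \tag{15}
$$
To prove it, regard $g$ as a function on $\mathbb R^3$. The first formula in (1) gives
$$
|\mathcal Gg(\mathbf x)|\le\frac r{4\pi}\int_{\mathbb R^3}\frac{r'|g(\mathbf x')|}{|\mathbf x-\mathbf x'|}\,d\mathbf x' .
$$
The region $|\mathbf x-\mathbf x'|\ge1$ contributes at most $Cr\|g\|_Y$. On the rest we have $r'\le1+r$, and Cauchy–Schwarz bounds the contribution by $Cr(1+r)\|g\|_{L^2}$.

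The second bound is
$$
\Psi\ge c(1+r^2)\ \text{ on }A\setminus N,\qquad\Psi\le-c(1+r^2)\ \text{ outside }Z:=A\cup N. \tag{16}
$$
On $\partial A$, (5) gives $\mathcal G\zeta_\varepsilon=\frac{\kappa R}{2\pi}\ell+O(1)$, and (12) gives $\frac12U_\varepsilon r^2=\frac{\kappa R}{8\pi}\ell+O(1)$, as $\varepsilon\to0$. Hence $\mu>0$ for small $\varepsilon$. By (1), $F(s)\le\frac\pi2s^{-3/2}$, so $\mathcal G\zeta_\varepsilon$ tends to zero at the axis and at infinity. Thus $\Psi\le-\frac12(\mu+U_\varepsilon r^2)$ outside a compact subset of $\Pi$. The strong maximum principle gives $\Psi>0$ in $A$ and $\Psi<0$ outside $\bar A$. Now (16) follows by compactness.

For $0\le\zeta\in X$, put $g=\zeta-\zeta_\varepsilon$ and
$$
e(\zeta)=|Q(g)|+\Big|\int g\,d\nu\Big|+\Big|\int r^2g\,d\nu\Big|+\|(\zeta-\lambda)_+\|_{L^2},
$$
$$
d(\zeta)=\inf_{z_0}\|\zeta(\cdot-z_0e_z)-\zeta_\varepsilon\|_X .
$$
The quantity $e$ is invariant under $z$-translations, and it is conserved by the flow by (F3). By (15), $e(\zeta)\le C\|g\|_X$ when $\|g\|_X\le1$.

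**Lemma 5.** *There is $\eta_1>0$ such that $d(\zeta)\le\eta_1$ implies $d(\zeta)\le Ce(\zeta)^{1/4}$.*

*Proof.* Translate $\zeta$ so that $\|g\|_X\le2\eta_1$. The continuous function $z_0\mapsto\int_Zz\,\zeta(\cdot-z_0e_z)\,d\nu$ equals $\kappa z_0+O(\eta_1)$ on a fixed interval around $0$. So it vanishes at some $z_0=O(\eta_1)$. After this further translation,
$$
\int_Zzg\,d\nu=0. \tag{17}
$$
Since translates of $\zeta_\varepsilon$ vary continuously in $X$, we can still make $\|g\|_X$ as small as we wish by taking $\eta_1$ small.

Write $e=e(\zeta)$, and split $g=g_1+g_2$ with
$$
g_1=(\min(\zeta,\lambda)-\zeta_\varepsilon)1_N .
$$
Then $|g_1|,|g_2|\le|g|$, and
$$
Q(g)=Q(g_1)+\int g_2\Psi\,d\nu+\frac12\int g_2\,\mathcal G(g+g_1)\,d\nu .
$$
We estimate the three terms in turn.

By (17) and the definition of $e$, we have $|m(g_1)|\le C(e+\|g_2\|_Y)$. Also $|m(g_1)|\le C\|g\|_X$. So Lemma 4 gives
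$$
Q(g_1)\le-c\|g_1\|_Y^2+C\|g\|_X\,(e+\|g_2\|_Y).
$$

Outside $Z$ we have $g_2\ge0$. On the bounded set $Z$, the positive part of $g_2$ is $(\zeta-\lambda)_+$, and its negative part is supported in $A\setminus N$. So (16) gives
$$
\int g_2\Psi\,d\nu\le-c\|g_2\|_Y+Ce .
$$

By (15), the third term is at most $C\|g\|_X\|g_2\|_Y$.

Since $Q(g)\ge-e$ and $\|g\|_X$ is small, these estimates yield $\|g_1\|_Y^2+\|g_2\|_Y\le Ce$. Hence $\|g\|_Y\le Ce^{1/2}$. Finally,
$$
\|g\|_{L^2}\le\|\min(\zeta,\lambda)-\zeta_\varepsilon\|_{L^2}+e\le(\lambda\|g\|_Y)^{1/2}+e\le Ce^{1/4}.\qquad∎
$$

**Proof of (c).** By Lemma 5 and the conservation of $e$, whenever $d(\zeta(t))\le\eta_1$ we have
$$
d(\zeta(t))\le Ce(\zeta_0)^{1/4}\le C\|\zeta_0-\zeta_\varepsilon\|_X^{1/4}.
$$
Choose $\eta<\eta_1$ so small that the right side is at most $\eta_1/2$. The function $t\mapsto d(\zeta(t))$ is continuous and starts below $\eta_1$, so it never reaches $\eta_1$. The estimate therefore holds for all $t\ge0$. ∎
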